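\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\phi}{\varphi}

\title{A direct proof of the multiplicity theorem for characteristic
  matrices of periodic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent Sieber and Szalai (SIAM J.\ Appl.\ Dyn.\ Syst.\ 10(1),
  2011) proved that a matrix obtained by multiple shooting determines
  the Floquet multipliers of a linear periodic delay equation outside
  a prescribed small disc, together with their Jordan chains. We give
  an elementary proof of this theorem that covers discrete and
  distributed delays at once. It rests on the observation that the
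  Jordan chain equations of the matrix are the continuity conditions
  for the Taylor coefficients of the shooting solution. Neither an
  equivalence of operator functions nor a compactness argument is
  needed.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 34K06, 34K08, 34K20

\noindent\textbf{Key words.} delay differential equations,
characteristic matrix, Floquet multipliers, Jordan chains

\section{Introduction}
\label{sec:intro}
Apart from critical cases, the stability of a periodic orbit of a
delay differential equation (DDE) is decided by its variational
equation
\begin{equation}\label{eq:dde}
  \dot x(t)=L(t)x_t,\qquad x(t)\in\C^n,
\end{equation}
in which we scale time so that $L$ has period $1$. The relevant
quantities are the Floquet multipliers, that is, the non-zero
eigenvalues of the time-$1$ map $T$ of \eqref{eq:dde} \cite{HL93}. A
characteristic matrix is a holomorphic matrix function $\Delta(\mu)$
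that encodes them in the following sense:
\begin{itemize}
\item[(i)] $1/\mu$ belongs to the spectrum of $T$ exactly when
  $\det\Delta(\mu)=0$,
\item[(ii)] the kernel of $\Delta$ and the order of the root of
  $\det\Delta$ give the geometric and the algebraic multiplicity, and
\item[(iii)] the derivatives of $\Delta$ give the Jordan chains.
\end{itemize}

The established way to obtain such properties is due to Kaashoek and
Verduyn Lunel \cite{KL92}. For a time-$1$ map it consists in finding
invertible holomorphic operator functions $E$ and $F$ that transform
$I-\mu T$, or an extension of it, into the direct sum of $\Delta(\mu)$
and an identity. A general multiplicity theory for such
\emph{equivalent} functions then yields (i)--(iii). This route is
taken in \cite{KL22} for finite-rank perturbations of Volterra
operators and in \cite{W22} for DDEs with symmetry. Lentjes and de
Wolff \cite{LW26} have recently extended the method to an
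operator-valued $\Delta$ that captures all Floquet exponents.

For delays unrelated to the period, Szalai et al.\ \cite{SSH06}
proposed an $n\times n$ matrix. Sieber and Szalai \cite{SS11} found
that it can have poles. They replaced it by an $nk\times nk$ matrix
$\Delta_k$, defined by shooting from $k$ points of the period, and
proved (i)--(iii) in any given disc $|\mu|<R$ once $k$ exceeds an
explicit bound \cite[Lemma~4.2 and Appendix~B]{SS11}. A variant of
$\Delta_k$ underlies the stability criterion for large delays in
\cite{SWLY}. The proof in \cite{SS11} extends $T$ to discontinuous
histories, factorizes $I-\mu T$ with the help of Fredholm theory,
constructs and inverts $E$ and $F$, and then invokes \cite{KL92}.
General delays require a second set of spaces and a weighted norm.

This note proves the same theorem for the same matrix without these
steps. In \S\ref{sec:constr} we add a forcing term $f$ to the shift
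condition $x(t-1)=\mu x(t)$ of the shooting problem. For continuous
$f$, the shooting solutions without gaps are then the solutions of
$(I-\mu T)\phi=Tf$ (\S\ref{sec:gaps}). If one expands an unforced
shooting solution in powers of $\mu-\mu_*$, each coefficient is a
shooting solution forced by the preceding one. It follows that the
Jordan chains of $\Delta_k$ are the Jordan chains of $I-\mu T$ sampled
at the shooting points, and the multiplicities are obtained by
counting them (\S\ref{sec:jordan}). The only fact about DDEs that we
quote is the well-posedness of the initial-value problem, which is
needed to define $T$. Appendix~\ref{sec:compare} checks that our
statement contains that of \cite{SS11}, including its bounds on $k$.

Several ingredients are borrowed. The shooting problem, its
contraction estimate and the remark that kernel vectors of $\Delta_k$
give eigenfunctions come from \cite{SS11}. Michiels and Fenzi
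\cite{MF19} match eigenfunctions with their samples directly when
delays and period are commensurate. Differentiation with respect to
the spectral parameter is the classical way to find generalized
eigenfunctions of ordinary boundary-value problems \cite{N67}. The
final count uses the local Smith form, as do \cite{GS71,KL92}; we
include its short derivation.

\section{Construction of the characteristic matrix for arbitrary delays}
\label{sec:constr}
Let the integer $m\geq1$ bound the delays. We write $x_t(s)=x(t+s)$
for $s\in[-m,0]$ and consider \eqref{eq:dde} with
\[
  L(t)x_t=\int_{[0,m]}\dd_\theta\eta(t,\theta)\,x(t-\theta).
\]
The $n\times n$ kernel $\eta$ is measurable and $1$-periodic in $t$.
In $\theta$ it is of normalized bounded variation, with total
variation at most $\bar V$ for every $t$, and the integral is taken in
the Lebesgue--Stieltjes sense. Vectors carry the maximum norm and
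matrices the induced norm.

A \emph{solution} of \eqref{eq:dde} will mean a continuous function
$x$ on $[-m-1,0]$ that satisfies $x(t)=x(-1)+\int_{-1}^tL(s)x_s\,\dd s$
for $t\in[-1,0]$. For each $\psi\in X=C([-m,0];\C^n)$ there is exactly
one solution with $x_{-1}=\psi$, and $T\psi=x_0$ defines a bounded
linear operator on $X$ \cite[Chapter~6]{HL93}. Note that $x_0$ is the
restriction of $x$ to $[-m,0]$.

Throughout we fix a radius $R\geq1$ and an integer $k$ with
\begin{equation}\label{eq:k}
  k>C(R):=\sup_t\int_{[0,m]}R^{\lceil\theta\rceil}\,
  |\dd_\theta\eta(t,\theta)|.
\end{equation}
One always has $C(R)\leq\bar VR^m$. For
$\dot x(t)=A(t)x(t)+B(t)x(t-\tau)$ with $\tau\leq1$ one has
$C(R)\leq\sup\|A\|+R\sup\|B\|$.

\paragraph*{The forced shooting problem}
Put $t_i=-1+i/k$ and $J_i=[t_i,t_{i+1})$ for $0\leq i<k$, and add the
end point $t_k=0$ to $J_{k-1}$. For a negative integer $a$ let
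$P[a,0]$ consist of the functions $[a,0]\to\C^n$ that are continuous
except possibly at the multiples of $1/k$ in $(a,0)$, where they are
right-continuous and have a left limit $x(t)_-$. This is a Banach
space under the supremum norm. Given $\mu\in\C$,
$v=(v_0,\ldots,v_{k-1})\in\C^{nk}$ and $f\in P[-m,0]$, we look for
$x\in P[-m-1,0]$ such that\footnote{The integrand in \eqref{eq:shoot}
  is bounded by $\bar V\|x\|$. It is measurable because, by
  right-continuity and dominated convergence, it is the pointwise
  limit as $N\to\infty$ of the finite sums
  $\int\dd_\theta\eta(s,\theta)\,x(s-\lfloor N\theta\rfloor/N)$.}
\begin{align}
  x(t)&=v_i+\int_{t_i}^tL(s)x_s\,\dd s
  &&\text{for $t\in J_i$, $0\leq i<k$,}\label{eq:shoot}\\
  x(t-1)&=\mu x(t)+f(t)&&\text{for $t\in[-m,0)$.}\label{eq:shift}
\end{align}

\begin{lemma}[Unique solvability]\label{thm:unique}
  For $|\mu|<R$ the problem \eqref{eq:shoot}--\eqref{eq:shift} has
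  exactly one solution. It has the form $x=U(\mu)v+W(\mu)f$, where the
  bounded linear operators $U(\mu)$ and $W(\mu)$ are holomorphic in
  $\mu$.
\end{lemma}
\begin{proof}
  Going backward one period at a time, \eqref{eq:shift} extends any
  $u\in P[-1,0]$ to a unique $x\in P[-m-1,0]$. This extension is
  bounded and linear in $(u,f)$ and polynomial in $\mu$. For $f=0$ it
  reads $x(t-j)=\mu^ju(t)$ for $t\in[-1,0)$ and $0\leq j\leq m$, so
  that
  \begin{equation}\label{eq:bound}
    |x(s-\theta)|\leq R^{\lceil\theta\rceil}\|u\|
    \qquad\text{for $s\in[-1,0]$, $\theta\in[0,m]$.}
  \end{equation}
  Inserting the extension turns \eqref{eq:shoot} into an equation
  $u=M(\mu)u+g$ in $P[-1,0]$, where $g$ collects the terms containing
  $v$ or $f$. Both $M$ and $g$ are polynomial in $\mu$. As each $J_i$
  has length $1/k$, \eqref{eq:bound} gives $\|M(\mu)\|\leq C(R)/k<1$.
  Hence $u=\sum_{j\geq0}M(\mu)^jg$, with uniform convergence for
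  $|\mu|<R$.
\end{proof}

We denote the vectors of samples and of gaps of $x$ by
\[
  \Gamma x=\bigl(x(t_i)\bigr)_{i=0}^{k-1},\qquad
  Gx=\bigl(x(t_i)-x(t_i)_-\bigr)_{i=0}^{k-1},
\]
and we apply $\Gamma$ also to elements of $X$. The characteristic
matrix of Sieber and Szalai lists the gaps of the unforced shooting
solution:
\begin{equation}\label{eq:delta}
  \Delta_k(\mu)=GU(\mu),\qquad|\mu|<R.
\end{equation}
Indeed, $x=U(\mu)v$ has $x(t_0)_-=\mu x(0)$ by \eqref{eq:shift}, so the
components of $\Delta_k(\mu)v$ are $v_0-\mu x(0)$ and $v_i-x(t_i)_-$
for $1\leq i<k$, as in \cite{SS11}. Because we keep the past of $x$ as
part of the unknown, neither $G$ nor \eqref{eq:shoot} contains $\mu$.

\section{The gaps of the shooting solution}
\label{sec:gaps}
The next lemma is the only link between the shooting problem and $T$
that we need.

\begin{lemma}[Closing the gaps]\label{thm:gaps}
  Let $|\mu|<R$, $v\in\C^{nk}$, $f\in X$ and $x=U(\mu)v+W(\mu)f$.
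  Consider the equations
  \begin{equation}\label{eq:forced}
    (I-\mu T)\phi=Tf,\qquad\Gamma\phi=v.
  \end{equation}
  \begin{itemize}
  \item[\textup{(a)}] If $Gx=0$, then $\phi=x_0$ lies in $X$ and solves
    \eqref{eq:forced}.
  \item[\textup{(b)}] If $\phi\in X$ solves \eqref{eq:forced}, then
    $x_0=\phi$ and $Gx=0$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) Since $f$ is continuous, \eqref{eq:shift} shows that for
  $-m<t<0$ the gap of $x$ at $t-1$ is $\mu$ times its gap at $t$.
  There are no gaps in $[-1,0)$, and hence none at all. Thus the pieces
  in \eqref{eq:shoot} join to a solution of \eqref{eq:dde} with samples
  $v$, and \eqref{eq:shift} holds also at $t=0$. Therefore
  $x_0=Tx_{-1}=T(\mu x_0+f)$.

  (b) Let $\tilde x$ be the solution of \eqref{eq:dde} with
  $\tilde x_{-1}=\mu\phi+f$. Then $\tilde x_0=T(\mu\phi+f)=\phi$, so
  $\tilde x$ satisfies \eqref{eq:shoot} and \eqref{eq:shift}. By
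  Lemma~\ref{thm:unique}, $x$ equals the continuous function
  $\tilde x$.
\end{proof}

For $\mu=0$ and $f=0$ the equations \eqref{eq:forced} imply $v=0$. So
$\Delta_k(0)$ is invertible by (a), and the roots of $\det\Delta_k$ in
the disc $|\mu|<R$ are isolated and of finite order.

\section{The Jordan chains of the time-$1$ map}
\label{sec:jordan}
Fix $\mu_*$ with $0<|\mu_*|<R$, and put $\lambda_*=1/\mu_*$,
$z=\mu-\mu_*$ and $N_q=\ker(\lambda_*I-T)^q$. The geometric
multiplicity of $\lambda_*$ is $\dim N_1$, its algebraic multiplicity
is $\dim\bigcup_qN_q$, and the length of its longest Jordan chain is
the first index from which the spaces $N_q$ are constant.

The Jordan chain equations of length $q$ for the functions $I-\mu T$
and $\Delta_k(\mu)$ at $\mu_*$ are
\begin{align}
  (I-\mu_*T)\phi_j&=T\phi_{j-1}
  &&\text{for $0\leq j<q$, with $\phi_{-1}=0$,}\label{eq:chainT}\\
  \sum_{i=0}^j\frac{1}{i!}\Delta_k^{(i)}(\mu_*)\,y_{j-i}&=0
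  &&\text{for $0\leq j<q$,}\label{eq:chainD}
\end{align}
where $\phi_j\in X$ and $y_j\in\C^{nk}$. They say that
$(I-\mu T)\sum_jz^j\phi_j$ and $\Delta_k(\mu)\sum_jz^jy_j$ are
$O(z^q)$. We impose no normalization, so the solutions form vector
spaces, in which shorter chains appear with leading zeros.

\begin{theorem}[Jordan chains; Sieber and Szalai]\label{thm:main}
  Let $R\geq1$, $k>C(R)$ and $0<|\mu_*|<R$. The number $\lambda_*$
  lies in the resolvent set of $T$ if $\Delta_k(\mu_*)$ is invertible,
  and is an eigenvalue of $T$ otherwise. Moreover:
  \begin{enumerate}
  \item its geometric multiplicity equals $\dim\ker\Delta_k(\mu_*)$;
  \item the length of its longest Jordan chain equals the order of the
    pole of $\Delta_k^{-1}$ at $\mu_*$;
  \item its algebraic multiplicity equals the order of the root of
    $\det\Delta_k$ at $\mu_*$;
  \item for every $q\geq1$, the sampling $y_j=\Gamma\phi_j$ maps the
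    solution space of \eqref{eq:chainT} isomorphically onto that of
    \eqref{eq:chainD}, and $(\phi_j)\mapsto\phi_{q-1}$ maps it
    isomorphically onto $N_q$. One recovers $\phi_j$ as the
    restriction to $[-m,0]$ of
    \begin{equation}\label{eq:xj}
      x^j=\sum_{i=0}^j\frac{1}{i!}U^{(i)}(\mu_*)\,y_{j-i}.
    \end{equation}
  \end{enumerate}
\end{theorem}

By item~4, system \eqref{eq:chainD} yields all Jordan chains of $T$ in
the usual sense that have length at most $q$: each consists of the
non-zero vectors among $(T-\lambda_*I)^i\phi_{q-1}$, $0\leq i<q$.

\begin{proof}
  \emph{Chains.} For arbitrary $y_0,\ldots,y_{q-1}\in\C^{nk}$ put
  $y(z)=\sum_{j<q}z^jy_j$ and expand
  \begin{equation}\label{eq:taylor}
    U(\mu_*+z)\,y(z)=\sum_{j\geq0}z^jx^j
  \end{equation}
  in $P[-m-1,0]$. For $j<q$ the coefficient $x^j$ is given by
  \eqref{eq:xj}. Let $f_j$ be its restriction to $[-m,0]$, and let
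  $f_{-1}=0$. The function \eqref{eq:taylor} satisfies \eqref{eq:shoot}
  with $v=y(z)$, and $x(t-1)=(\mu_*+z)x(t)$. Comparing powers of $z$,
  we find that $x^j$ satisfies \eqref{eq:shoot} with $v=y_j$, and
  $x^j(t-1)=\mu_*x^j(t)+f_{j-1}(t)$. Applying $G$ to \eqref{eq:taylor}
  gives $\Delta_k(\mu_*+z)y(z)=\sum_jz^jGx^j$. Thus, for $j<q$,
  \begin{equation}\label{eq:key}
    x^j=U(\mu_*)y_j+W(\mu_*)f_{j-1},\qquad
    Gx^j=\sum_{i=0}^j\frac{1}{i!}\Delta_k^{(i)}(\mu_*)\,y_{j-i}.
  \end{equation}

  If $(y_j)$ solves \eqref{eq:chainD}, then $Gx^j=0$ for $j<q$.
  Lemma~\ref{thm:gaps}(a), applied for $j=0,\ldots,q-1$ in turn, shows
  that the $f_j$ lie in $X$, solve \eqref{eq:chainT} and have samples
  $y_j$. Conversely, if $(\phi_j)$ solves \eqref{eq:chainT} and
  $y_j=\Gamma\phi_j$, then Lemma~\ref{thm:gaps}(b) gives $f_j=\phi_j$
  and $Gx^j=0$ for $j=0,\ldots,q-1$ in turn. So the samples solve
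  \eqref{eq:chainD} and determine $(\phi_j)$ through \eqref{eq:xj}.

  By induction, \eqref{eq:chainT} implies
  $\phi_j\in N_{j+1}\subseteq N_q$. On the invariant space $N_q$ the
  operator $\mu_*T$ is the identity plus a nilpotent map, so $T$ is
  invertible there. Hence \eqref{eq:chainT} amounts to
  $\phi_{j-1}=K\phi_j$ in $N_q$, where $K=T^{-1}(I-\mu_*T)$ and $K^q=0$.
  Every $\phi_{q-1}\in N_q$ therefore belongs to exactly one solution.
  This proves item~4. The case $q=1$ gives item~1, and shows that
  $\lambda_*$ is an eigenvalue exactly when $\Delta_k(\mu_*)$ is
  singular.

  \smallskip\emph{Resolvent.} Let $\Delta_k(\mu_*)$ be invertible, so
  that $I-\mu_*T$ is injective. Given $f\in X$, the choice
  $v=-\Delta_k(\mu_*)^{-1}GW(\mu_*)f$ closes the gaps of
  $x=U(\mu_*)v+W(\mu_*)f$. By Lemma~\ref{thm:gaps}(a),
  \[
    (I-\mu_*T)(f+\mu_*x_0)=f-\mu_*Tf+\mu_*Tf=f.
  \]
  So the bounded map $f\mapsto f+\mu_*x_0$ is the inverse of
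  $I-\mu_*T$.

  \smallskip\emph{Multiplicities.} Among the entries of
  $\Delta_k(\mu_*+z)$ choose one that vanishes to the lowest order at
  $z=0$, and move it to the top left corner. It divides all other
  entries near $z=0$, so holomorphic row and column operations clear
  the rest of its row and column. We repeat this on the remaining
  block, which cannot vanish identically since
  $\det\Delta_k\not\equiv0$. The result is the local Smith form
  \[
    \Delta_k(\mu_*+z)=Q_1(z)\,
    \operatorname{diag}(z^{\kappa_1},\ldots,z^{\kappa_{nk}})\,Q_2(z),
  \]
  with integers $\kappa_i\geq0$ and matrices $Q_1$, $Q_2$ that are
  holomorphic and invertible near $0$. The pole of $\Delta_k^{-1}$ thus
  has order $\max_i\kappa_i$, and the root of $\det\Delta_k$ has order
  $\sum_i\kappa_i$.

  System \eqref{eq:chainD} is the congruence
  $\Delta_k(\mu_*+z)y(z)\equiv0$ modulo $z^q$. Multiplication by $Q_1$
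  or $Q_2$ is invertible modulo $z^q$, and the scalar congruence
  $z^\kappa w(z)\equiv0$ has $\min(\kappa,q)$ independent solutions.
  By item~4,
  \[
    \dim N_q=\sum_{i=1}^{nk}\min(\kappa_i,q).
  \]
  This sequence increases strictly up to $q=\max_i\kappa_i$ and equals
  $\sum_i\kappa_i$ from there on, which proves items~2 and~3.
\end{proof}

\paragraph*{Example}
Take $\dot x(t)=-e^{-1}x(t-1)$ with $R=3$ and $k=2>C(3)=3/e$. Between
the shooting points the unforced problem is $\dot x=-(\mu/e)x$, so
\[
  \Delta_2(\mu)=
  \begin{pmatrix}1&-\mu e^{-\mu/(2e)}\\-e^{-\mu/(2e)}&1\end{pmatrix},
  \qquad\det\Delta_2(\mu)=1-\mu e^{-\mu/e}.
\]
The determinant has a double root at $\mu_*=e$. The solutions
$x^0(t)=e^{-t}$ and $x^1(t)=-te^{-t-1}$ satisfy $x^0(t-1)=e\,x^0(t)$
and $x^1(t-1)=e\,x^1(t)+x^0(t)$. Their samples at $-1$ and $-1/2$ are
$y_0=(e,e^{1/2})$ and $y_1=(1,e^{-1/2}/2)$, and these solve
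\eqref{eq:chainD} for $q=2$.

\section{Conclusions}
\label{sec:conc}
The spectral properties of $\Delta_k$ follow from the unique
solvability of the problem that defines it. By \eqref{eq:key}, each
equation of the Jordan chain system closes the gaps of one Taylor
coefficient, and the rest is linear algebra. The map $T$ acts only on
its original state space, and the size and distribution of the delays
matter only in the estimate \eqref{eq:bound}.

The argument does not produce the factors $E$ and $F$. They are not
part of the theorem, and a reader who needs them will find them in
\cite{SS11}. We leave open whether an equally short argument applies
to neutral equations, for which shortening the intervals $J_i$ does
not by itself produce a contraction.

\appendix
\section{Details of the comparison with the original statement}
\label{sec:compare}
Nothing in this appendix is used in the proof. Lemma numbers refer to
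the arXiv version of \cite{SS11}.

\paragraph*{The matrix and the chains}
In \cite{SS11} the shooting solution lives on $[-m,0]$, with $m=1$ for
a single delay $\tau<1$. It obeys $x(t)=\mu x(1+t)$ for $t<-1$, and in
the differential equation $x(s-\theta)$ is replaced by
$\mu x(1+s-\theta)$ whenever $s-\theta<-1$. Both rules are
\eqref{eq:shift} with $f=0$. Their shooting solution is therefore the
restriction of $U(\mu)v$ to $[-m,0]$, and their matrix is
\eqref{eq:delta}. The same restriction is called $E(\mu)[v,0]$ there,
so \eqref{eq:xj} is their formula for the chains of $I-\mu T$. Their
recursion for the inverse map reduces to $y_j=\Gamma\phi_j$, because
$\Gamma U(\mu)=I$ for all $\mu$.

\paragraph*{The bounds on $k$}
For a single delay $\tau<1$, Lemmas~4.1 and~4.2 of \cite{SS11} assume
$R\geq1$ and $k>\max\|A\|+R\max\|B\|$, which implies \eqref{eq:k}. For
general delays, Lemma~B.1 there assumes $R>1$, $|\mu|<R$ and
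\[
  R^{1/k}<1+\bar V^{-1}\,\frac{R-|\mu|}{R^{m+1}}\,\log R.
\]
Since $R^{1/k}\geq1+(\log R)/k$, this implies
$k>\bar VR^{m+1}/(R-|\mu|)\geq\bar VR^m\geq C(R)$.
Theorem~\ref{thm:main} thus covers both cases.

\end{document}
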